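\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\EQ}{\mathbb{E}^{\mathbb{Q}^{u,t}}_0}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathrm{fs}}

\title[An exponential identity for the half-space KPZ equation]
{An exponential identity and the fluctuation exponents of the stationary half-space KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

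\begin{document}

\begin{abstract}
We give short proofs of the theorems of Gu and Tao on the half-space KPZ equation with stationary Brownian initial data. Their variance identity is the second Taylor coefficient of an exact exponential moment formula, which we obtain from a Cameron--Martin shift. Their bound on the polymer endpoint is reached by optional stopping. The average growth rate and the upper bound in the extended critical regime follow with little extra work.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\xi$ be a space-time white noise on $\R^2$, and let $W$ be an independent two-sided standard Brownian motion with $W(0)=0$. For $u\in\R$, consider the half-space KPZ equation
\begin{equation}\label{eq:kpz}
\begin{gathered}
\partial_tH_u=\tfrac12\partial_x^2H_u+\tfrac12(\partial_xH_u)^2+\xi,\qquad t,x\ge0,\\
\partial_xH_u(t,0)=u,\qquad H_u(0,x)=W(x)+ux .
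\end{gathered}
\end{equation}
Its Hopf--Cole solution is $H_u=\log Z$, where $Z$ is the mild solution of
\begin{equation}\label{eq:she}
\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad \partial_xZ(t,0)=(u-\tfrac12)Z(t,0),
\end{equation}
with $Z(0,x)=e^{W(x)+ux}$. By \cite[Theorem 1.4 and Remark 1.3]{BC23}, this initial condition is stationary: for every $u\in\R$ and $t\ge0$,
\begin{equation}\label{eq:stat}
B(x):=H_u(t,x)-H_u(t,0)-ux,\quad x\ge0,\quad\text{is a standard Brownian motion.}
\end{equation}

Let $\mathbb Q^{u,t}_x$ be the half-space continuum directed random polymer with partition function $Z(t,x)$, recalled in Section~\ref{se:cdrp}. Its path $X$ starts at $x$ and runs backward through the noise. We write $\EQ$ for the quenched expectation when $x=0$, and $\E$, $\Var$, $\Cov$ for averages over the environment. Let $\psi=\Gamma'/\Gamma$. Then $\psi'(z)=\sum_{n\ge0}(n+z)^{-2}$ is decreasing on $(0,\infty)$, and
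\begin{equation}\label{eq:psi}
\psi'(z)\le z^{-2}+2 .
\end{equation}

Our purpose is to give a simple proof of the next two statements, which are Theorems 1.1 and 1.2 of Gu and Tao \cite{GT24}.

\begin{theorem}\label{thm:id}
For all $u\in\R$ and $t\ge0$,
\[
\Var[H_u(t,0)]=2\,\E\EQ[X_t]-ut .
\]
\end{theorem}

\begin{theorem}\label{thm:bound}
For all $u<0$ and $t\ge0$,
\begin{equation}\label{eq:bound}
0\le\E\EQ[X_t]\le\psi'(2|u|),\qquad |u|t\le\Var[H_u(t,0)]\le|u|t+2\psi'(2|u|).
\end{equation}
In particular, let $u=ct^{-\alpha}$ with $c<0$. Then $\Var[H_u(t,0)]\sim|c|t^{1-\alpha}$ as $t\to\infty$ if $0\le\alpha<\frac13$, and $\Var[H_u(t,0)]\asymp t^{2/3}$ if $\alpha=\frac13$.
\end{theorem}

We deduce Theorem~\ref{thm:id} from an identity in which the initial slope differs from the boundary parameter. For fixed $t$, let $h(u,v)$ be the logarithm at $(t,0)$ of the solution of \eqref{eq:she} with initial data $e^{W(x)+vx}$. Thus $h(u,u)=H_u(t,0)$.

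\begin{proposition}\label{pr:exp}
For all $u,v\in\R$ and $t\ge0$,
\[
\E\,e^{(u-v)h(u,v)}=\exp\Big(t\int_v^u\Big(\frac{w^2}{2}-\frac1{24}\Big)\dd w\Big).
\]
\end{proposition}

The variance identity is the second-order term of this formula at $v=u$. The first-order term is the growth rate, found in \cite[Theorem 1.4 and Proposition 1.5]{GT24}.

\begin{corollary}\label{co:mean}
For all $u\in\R$ and $t,x\ge0$, we have $\E[H_u(t,x)]=(\frac{u^2}2-\frac1{24})t+ux$.
\end{corollary}

A convexity argument then covers all boundary parameters at once.

\begin{theorem}\label{thm:all}
For all $u\in\R$ and $t\ge0$,
\[
|u|t\le\Var[H_u(t,0)]\le|u|t+3t^{2/3}+4 .
\]
\end{theorem}

So the asymptotics in Theorem~\ref{thm:bound} also hold for $c>0$. In the extended critical regime, where $u=ct^{-\alpha}$ with $\alpha>\frac13$, both $\Var[H_u(t,0)]$ and $\E\EQ[X_t]$ are $O(t^{2/3})$. This is \cite[Theorem 1.7]{GT24}.

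\subsection{Context}
Kardar \cite{Kar85} predicted that a polymer in a random medium leaves an attractive wall when the attraction becomes weak. For \eqref{eq:kpz} the transition is at $u=0$, and the stationary height statistics were predicted in \cite{BKLD20}. Gu and Tao \cite{GT24} proved the exponents above, in the tradition of the full-space works \cite{BQS11,GK23}. Their paper is the closest to this one, and we compare the proofs step by step. Both start from \eqref{eq:stat}. No result of \cite{GT24} is assumed here.

\subsubsection{Variance identity}
Gu and Tao compare the height increment at the wall with the increment at a distant point, where the wall is not felt. We keep this idea. They implement it with Malliavin integration by parts, the stationary variance identity in full space, a quantitative comparison of two chaos series, and Clark--Ocone decorrelation estimates. We instead change the initial slope gradually from $v$ to $u$ and average the increments over a long interval. The distant increments then enter only through a law of large numbers, and no rate of convergence is needed. We do not use the stationarity of the full-space equation.

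Identities like Proposition~\ref{pr:exp} go back to Rains \cite{Rai00} for last passage percolation. The proof by change of measure is due to Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20}; see \cite{LS22} for polymers. Those proofs use the Burke property of the model, for which our spatial average is the substitute. We are not aware of an earlier statement for \eqref{eq:kpz}.

\subsubsection{Transversal fluctuation}
The comparison with a polymer that is stationary at both ends, evaluated by time reversal and Dufresne's identity, is taken from \cite{GT24}. It requires monotonicity in the starting point. In \cite{GT24} this comes from a Karlin--McGregor formula for reflected bridges in mollified noise. We prove it directly for white noise by stopping a martingale, in the spirit of nodal arguments for one-dimensional parabolic equations \cite{Mat82}.

\subsubsection{Height function statistics}
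For $u\ge0$, the bounds in \cite{GT24} rest on the identity in law $H_u(t,0)\overset{d}{=}H_{-u}(t,0)$, which comes from half-space Macdonald processes. Theorem~\ref{thm:all} uses only the convexity of $h$. We do not reprove that identity in law, or its consequence that the error term $2\psi'(2|u|)$ in \eqref{eq:bound} is also valid for $u>0$.

\subsubsection{Organization of the paper}
Section~\ref{se:prelim} recalls the model. Theorems~\ref{thm:id} and~\ref{thm:bound} are proved in Sections~\ref{se:id} and~\ref{se:end}. Section~\ref{se:all}, which they do not depend on, proves Theorem~\ref{thm:all}. Appendix~\ref{ap} proves the moment bound used throughout.

\subsection{Notations}
All statements are trivial at $t=0$, so we fix $t>0$. We write $p_s(x)=(2\pi s)^{-1/2}e^{-x^2/2s}$, and $\|\cdot\|_q$ for the norm of $L^q(\Prob)$. Constants $C$ may change from line to line. They may depend on $u$, $t$, moment exponents and Lipschitz constants, but never on spatial positions. We write $a(t)\asymp b(t)$ if $a/b$ is bounded above and below by positive constants on $t\ge1$.

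\section{Preliminaries}\label{se:prelim}

\subsection{Robin heat kernel}
With $\mu=u-\frac12$, the heat kernel for the boundary condition in \eqref{eq:she} is the symmetric function
\[
P^u_s(x,y)=p_s(x-y)+p_s(x+y)-2\mu\int_0^\infty p_s(x+y+z)e^{-\mu z}\dd z,\qquad x,y\ge0 .
\]
Since $p_s(x+y+z)\le p_s(x+y)e^{-z^2/2s}$, we have
\begin{equation}\label{eq:kernel}
|P^u_s(x,y)-p_s(x-y)|\le Cp_s(x+y)\le Cp_s(x-y),\qquad 0<s\le t .
\end{equation}
Under $\mathbb E_x$, let $X$ be a reflected Brownian motion started at $x$, with local time $\ell$ at $0$, normalized so that $X-\ell$ is a Brownian motion. Then \cite[Section 2.5]{Fre85}
\begin{equation}\label{eq:rbm}
\int_0^\infty P^u_s(x,y)g(y)\dd y=\mathbb E_x\big[g(X_s)e^{-\mu\ell_s}\big].
\end{equation}

\subsection{Green's function}
The Green's function of \eqref{eq:she} is a measurable version of the chaos series
\begin{equation}\label{eq:chaos}
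\cZ_u(t,x\,|\,s,y)=\sum_{k\ge0}\ \int_{s<s_1<\dots<s_k<t}\int_{[0,\infty)^k}\ \prod_{j=0}^kP^u_{s_{j+1}-s_j}(z_{j+1},z_j)\prod_{j=1}^k\xi(\mathrm{d}s_j\,\mathrm{d}z_j),
\end{equation}
where $(s_0,z_0)=(s,y)$ and $(s_{k+1},z_{k+1})=(t,x)$. We abbreviate $G(x,y)=\cZ_u(t,x\,|\,0,y)$.

We use the standard solution theory, which is needed to define the objects in the theorems; see \cite[Section 2]{CS18}, \cite[Section 4]{Par19} and \cite{BC23}. The kernel $\cZ_u$ is nonnegative and satisfies the Chapman--Kolmogorov identity. For initial data $e^{W(y)+vy}$, the mild solution of \eqref{eq:she} is almost surely continuous and strictly positive on $[0,\infty)^2$. At each $(s,x)$ with $s>0$, it is almost surely equal to $\int_0^\infty\cZ_u(s,x\,|\,0,y)e^{W(y)+vy}\dd y$.

By \eqref{eq:kernel} and $p_s^2=p_{s/2}/\sqrt{4\pi s}$, a Dirichlet integral bounds the $k$th term $G_k$ of the series for $G$:
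\begin{equation}\label{eq:term}
\|G_k(x,y)\|_2\le C^{k+1}\,\Gamma\big(\tfrac{k+1}2\big)^{-1/2}\,p_t(x-y).
\end{equation}

For a deterministic Lipschitz function $f$ on $[0,\infty)$, let
\[
\cH^f(x)=\log\int_0^\infty G(x,y)\,e^{W(y)+f(y)-W(x)-f(x)}\dd y .
\]
This is the height increment at $x$ over the time interval $[0,t]$, for initial data $W+f$. If $f(y)=vy$, then $\cH^f(0)=h(u,v)$. The following is proved in Appendix~\ref{ap}.

\begin{lemma}\label{le:mom}
For every $q\in\R$ and $K>0$, there is $C$ such that $\E\,e^{q\cH^f(x)}\le C$ for all $x\ge0$ and all $K$-Lipschitz $f$.
\end{lemma}

\subsection{Half-space polymer}\label{se:cdrp}
As in \cite{AKQ14,GT24}, the measure $\mathbb Q^{u,t}_x$ is the law of a continuous path $X:[0,t]\to[0,\infty)$ with $X_0=x$. For $0=t_0<t_1<\dots<t_k=t$, the vector $(X_{t_1},\dots,X_{t_k})$ has density
\begin{equation}\label{eq:polymer}
\frac{e^{W(x_k)+ux_k}}{Z(t,x)}\prod_{j=0}^{k-1}\cZ_u(t-t_j,x_j\,|\,t-t_{j+1},x_{j+1}),\qquad x_0=x .
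\end{equation}
We need this only for dyadic multiples of $t$, which we call dyadic times. We recall why the measure exists almost surely for each fixed $x$. The densities are consistent by the Chapman--Kolmogorov identity. On dyadic times, the averaged measure $\E[Z(t,x)\mathbb Q^{u,t}_x]$ is the law of reflected Brownian motion weighted by $e^{-\mu\ell_t+(u+1/2)X_t}$. Hence $\mathbb Q^{u,t}_x$ is almost surely carried by paths that are uniformly continuous on dyadic times.

\section{Variance identity: proof of Theorem~\ref{thm:id}}\label{se:id}

We first show how Theorem~\ref{thm:id} and Corollary~\ref{co:mean} follow from Proposition~\ref{pr:exp}.

\begin{proof}[Proof of Theorem~\ref{thm:id} and Corollary~\ref{co:mean}]
With $v=u-\lambda$, Proposition~\ref{pr:exp} reads
\begin{equation}\label{eq:cubic}
\log\E\,e^{\lambda h(u,u-\lambda)}=\lambda\Big(\frac{u^2}2-\frac1{24}\Big)t-\frac{\lambda^2}2ut+\frac{\lambda^3}6t .
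\end{equation}
The derivatives $\partial_vh(u,v)$ and $\partial_v^2h(u,v)$ are the mean and variance of the probability density proportional to $G(0,y)e^{W(y)+vy}$. In particular, $\partial_vh(u,u)=\EQ[X_t]$.

For $|v-u|\le1$, both derivatives lie between $0$ and $e^{h(u,u+2)-h(u,u-1)}$, because $y,y^2\le e^y$ for $y\ge0$. Also $h(u,u-1)\le h(u,v)\le h(u,u+1)$. By Lemma~\ref{le:mom}, we may therefore differentiate \eqref{eq:cubic} twice under the expectation.

At $\lambda=0$, the exponent $\lambda h(u,u-\lambda)$ vanishes, and its first two derivatives are $H_u(t,0)$ and $-2\EQ[X_t]$. So the first two derivatives of \eqref{eq:cubic} at $\lambda=0$ give
\[
\E[H_u(t,0)]=\Big(\frac{u^2}2-\frac1{24}\Big)t,\qquad \Var[H_u(t,0)]-2\,\E\EQ[X_t]=-ut .
\]
The mean at $x>0$ follows from \eqref{eq:stat}.
\end{proof}

\subsection{The height far from the wall}
Let $G^{\fs}(y)$ be the full-space Green's function from $(0,y)$ to $(t,0)$. It is given by \eqref{eq:chaos} with $p_s(z-z')$ in place of $P^u_s(z,z')$, and $\R^k$ in place of $[0,\infty)^k$. Set
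\[
h^{\fs}(w)=\log\int_\R G^{\fs}(y)e^{W(y)+wy}\dd y .
\]
Let $\theta_x$ be the measure-preserving shift that sends $(\xi,W)$ to $\big(\xi(\cdot,x+\cdot),\,W(x+\cdot)-W(x)\big)$.

\begin{lemma}\label{le:far}
Let $x_L\to\infty$. Let $f_L$ be $K$-Lipschitz functions with $f_L(x_L+y)-f_L(x_L)\to wy$ for each $y\in\R$. Then
\[
\|\cH^{f_L}(x_L)-h^{\fs}(w)\circ\theta_{x_L}\|_2\to0 .
\]
Moreover, $\E h^{\fs}(w)=\kappa+\frac12w^2t$, where $\kappa=\E h^{\fs}(0)$.
\end{lemma}

\begin{proof}
Composing with $\theta_{-x}$ moves the wall to $-x$. The chaos series of $G(x,x+y)\circ\theta_{-x}$ is that of $G^{\fs}(y)$, with each factor $p_s(z-z')$ replaced by $P^u_s(x+z,x+z')\mathbf 1_{\{z,z'\ge-x\}}$. By \eqref{eq:kernel}, this factor is at most $Cp_s(z-z')$, and it tends to $p_s(z-z')$ as $x\to\infty$. By dominated convergence and \eqref{eq:term}, $G(x,x+y)\circ\theta_{-x}\to G^{\fs}(y)$ in $L^2$, with norm at most $Cp_t(y)$. Dominated convergence in $y$ then gives
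\[
e^{\cH^{f_L}(x_L)}\circ\theta_{-x_L}
=\int_{-x_L}^\infty\big(G(x_L,x_L+y)\circ\theta_{-x_L}\big)\,e^{W(y)+f_L(x_L+y)-f_L(x_L)}\dd y
\ \longrightarrow\ e^{h^{\fs}(w)}
\]
in $L^1$. By Lemma~\ref{le:mom} and Fatou's lemma, the limit is positive. The logarithms therefore converge in probability, and by Lemma~\ref{le:mom} also in $L^2$.

For the mean, recall that $S(y)=G^{\fs}(y)/p_t(y)$ is stationary in $y$ \cite{ACQ11}. Indeed, its chaos kernels are the finite-dimensional densities of the Brownian bridge from $(0,y)$ to $(t,0)$. The shear $(s,z)\mapsto(s,z+a(1-s/t))$ preserves white noise and replaces $y$ by $y+a$. Now substitute $y+wt$ for $y$ in the definition of $h^{\fs}(w)$:
\[
h^{\fs}(w)=\tfrac12w^2t+W(wt)+\log\int_\R p_t(y)\,S(y+wt)\,e^{W(y+wt)-W(wt)}\dd y .
\]
Since $S$ and $W$ are independent, the last term has the law of $h^{\fs}(0)$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:exp}}
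Let $\lambda=u-v$ and $L>0$. A bar denotes the average over $x\in[0,L]$. For the stationary profile $f(y)=uy$, we have $\cH^f(x)=H_u(t,x)-H_u(0,x)$. With $B$ as in \eqref{eq:stat}, it follows that
\[
\cH^f(0)-\overline{\cH^f}=\overline W-\overline B .
\]
Note that $\overline W=\int_0^L(1-r/L)\dd W(r)$. By the Cameron--Martin theorem, weighting $\Prob$ by $e^{-\lambda\overline W}/\E e^{-\lambda\overline W}$ has the same effect as replacing $f$ by
\[
f_L(y)=uy-\lambda\int_0^y(1-r/L)_+\dd r .
\]
Since $B$ and $W$ have the same law on $[0,L]$, we obtain the exact relation
\begin{equation}\label{eq:exact}
\E\exp\Big(\lambda\big[\cH^{f_L}(0)-\overline{\cH^{f_L}}\,\big]\Big)
=\frac{\E\big[e^{\lambda(\overline W-\overline B)}e^{-\lambda\overline W}\big]}{\E e^{-\lambda\overline W}}
=\frac{\E e^{-\lambda\overline B}}{\E e^{-\lambda\overline W}}=1 .
\end{equation}

We now let $L\to\infty$. The functions $f_L$ are uniformly Lipschitz and $f_L(y)\to vy$. Hence $\cH^{f_L}(0)\to h(u,v)$ almost surely, by dominated convergence.

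Next, write $\overline{\cH^{f_L}}=\int_0^1\cH^{f_L}(sL)\dd s$. For $0<s<1$, Lemma~\ref{le:far} applies with $x_L=sL$ and slope $w_s=v+\lambda s$. Thus $\E\cH^{f_L}(sL)\to\kappa+\frac12w_s^2t$, and for $s\ne s'$,
\[
\Cov\big[\cH^{f_L}(sL),\cH^{f_L}(s'L)\big]
=\Cov\big[h^{\fs}(w_s)\circ\theta_{sL},\,h^{\fs}(w_{s'})\circ\theta_{s'L}\big]+o(1)\longrightarrow0 .
\]
The last limit holds because any $L^2$ function of $(\xi,W)$ can be approximated by a function of $\xi$ and the increments of $W$ in a bounded spatial window, and disjoint windows are independent. Lemma~\ref{le:mom} allows us to integrate these limits in $s$ and $s'$. This gives
\[
\overline{\cH^{f_L}}\longrightarrow\int_0^1\big(\kappa+\tfrac12w_s^2t\big)\dd s\qquad\text{in }L^2 .
\]
By Lemma~\ref{le:mom} and the inequalities of Cauchy--Schwarz and Jensen, the exponential on the left of \eqref{eq:exact} is bounded in $L^2$. We may therefore pass to the limit:
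\[
\E\,e^{\lambda h(u,v)}=\exp\int_v^u\big(\kappa+\tfrac12w^2t\big)\dd w .
\]

The constant $\kappa$ does not depend on $u$ or $v$, so we find it by taking $u=\frac12$ and $v=-\frac12$. Then $\lambda=1$, $\mu=0$ and $\E e^{W(y)+vy}=1$, so the left side is $\int_0^\infty P^{1/2}_t(0,y)\dd y=1$. The right side is $e^{\kappa+t/24}$. Hence $\kappa=-t/24$. \qed

\section{Endpoint displacement: proof of Theorem~\ref{thm:bound}}\label{se:end}

We bound an exponential moment of the endpoint. Moving the starting point away from the wall can only increase this moment, and a stationary choice of starting point makes it explicit.

For $\delta>0$, let $Z^\delta$ solve \eqref{eq:she} with initial data $e^{W(y)+(u+\delta)y}$, and let $R=Z^\delta/Z$. Then $R$ is continuous on $[0,t]\times[0,\infty)$, and
\[
R(0,y)=e^{\delta y},\qquad R(t,0)=e^{h(u,u+\delta)-h(u,u)}=\EQ\big[e^{\delta X_t}\big].
\]

\begin{lemma}\label{le:mono}
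Almost surely, $R(t,0)\le R(t,x)$ for all $x\ge0$.
\end{lemma}

\begin{proof}
By continuity, it suffices to treat one $x>0$. Fix a typical environment. By \eqref{eq:polymer}, for dyadic $s$, the conditional expectation of $e^{\delta X_t}$ given the path up to time $s$ is $R(t-s,X_s)$. So $s\mapsto R(t-s,X_s)$ is a continuous martingale on $[0,t]$, under both $\mathbb Q_0^{u,t}$ and $\mathbb Q_x^{u,t}$.

Suppose that $R(t,0)>b>R(t,x)$ for some $b$. Under $\mathbb Q^{u,t}_0$, the martingale stopped on hitting $b$ has mean $R(t,0)\ne b$. With positive probability it therefore never hits $b$. In particular, there is a continuous path $\gamma$ starting at $0$ with $R(t-s,\gamma_s)>b$ for all $s\in[0,t]$. In the same way, there is a continuous path $\gamma'$ starting at $x$ with $R(t-s,\gamma'_s)<b$ for all $s\in[0,t]$.

The two paths cannot meet, so $\gamma_t<\gamma'_t$. This contradicts $e^{\delta\gamma_t}>b>e^{\delta\gamma'_t}$.
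\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $u<0$ and $0<\delta<2|u|$. Take a standard Brownian motion $\tilde W$ independent of $(\xi,W)$, and set
\[
\tilde Z(y)=\int_0^\infty e^{\tilde W(x)+ux}G(x,y)\dd x .
\]
Integrating the inequality $R(t,0)Z(t,x)\le Z^\delta(t,x)$ against $e^{\tilde W(x)+ux}\dd x$ gives
\begin{equation}\label{eq:comp}
R(t,0)\int_0^\infty\tilde Z(y)e^{W(y)+uy}\dd y\le\int_0^\infty\tilde Z(y)e^{W(y)+(u+\delta)y}\dd y .
\end{equation}
Since $P^u_s$ is symmetric, replacing $\xi(s,\cdot)$ by $\xi(t-s,\cdot)$ in \eqref{eq:chaos} exchanges $G(x,y)$ and $G(y,x)$. So $\tilde Z$ is the solution of \eqref{eq:she} at time $t$, driven by the reversed noise and started from $e^{\tilde W(x)+ux}$. By \eqref{eq:stat}, $\tilde Z(y)=\tilde Z(0)e^{\tilde B(y)+uy}$ for a standard Brownian motion $\tilde B$. This $\tilde B$ is a function of $(\xi,\tilde W)$, and so is independent of $W$. Now \eqref{eq:comp} becomes
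\[
R(t,0)\le\frac{I(2|u|-\delta)}{I(2|u|)},\qquad\text{where}\quad I(a)=\int_0^\infty e^{\tilde B(y)+W(y)-ay}\dd y .
\]
Dufresne's identity \cite{Duf90} states that, for $a>0$ and a standard Brownian motion $\beta$, the reciprocal of $\int_0^\infty e^{\sqrt2\beta(y)-ay}\dd y$ has the Gamma distribution with shape $a$ and scale $1$. Hence $\E\log I(a)=-\psi(a)$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:key}
\delta\,\E\EQ[X_t]\le\E\big[h(u,u+\delta)-h(u,u)\big]\le\psi(2|u|)-\psi(2|u|-\delta).
\end{equation}
Dividing by $\delta$ and letting $\delta\downarrow0$ proves the first part of \eqref{eq:bound}. Theorem~\ref{thm:id} then gives the second part.

Finally, for $u=ct^{-\alpha}$, \eqref{eq:psi} gives $\psi'(2|u|)\le t^{2\alpha}/(4c^2)+2$. This is $o(t^{1-\alpha})$ if $\alpha<\frac13$, and $O(t^{2/3})$ if $\alpha=\frac13$.
\end{proof}

\section{Extended critical regime: proof of Theorem~\ref{thm:all}}\label{se:all}

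We use convexity to carry \eqref{eq:key} from negative $u$ to all $u$. Let $F(u,v)=\E h(u,v)$ and $\chi(u)=\E\EQ[X_t]$. By Section~\ref{se:id},
\[
F(u,u)=\Big(\frac{u^2}2-\frac1{24}\Big)t,\qquad\partial_vF(u,u)=\chi(u).
\]
Apply Lemma~\ref{le:fk} conditionally on $W$. It shows that $h(u,v)$ is an almost sure limit of functions $\log\mathbb E_0[e^{-u\ell_t+vX_t}V_n]$, where $V_n>0$ does not depend on $(u,v)$. Hence $F$ is convex on $\R^2$ and nonincreasing in $u$.

Let $(a_1,a_2)$ be a subgradient of $F$ at $(u,u)$. The two formulas above force $a_2=\chi(u)$ and $a_1+a_2=ut$. Monotonicity gives $a_1\le0$, that is, $\chi(u)\ge ut$. Since also $\chi(u)\ge0$, Theorem~\ref{thm:id} yields the lower bound $\Var[H_u(t,0)]\ge|u|t$.

For the upper bound, let $\eta=t^{-1/3}$. Suppose first that $u>-\eta/2$. Put $\delta=2u+\eta>0$ and $u'=u-\delta=-u-\eta<0$, so that $2|u'|-\delta=\eta$. The subgradient inequality and \eqref{eq:key} at $u'$ give
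\[
\delta\big(\chi(u)-ut\big)\le F(u',u)-F(u,u)\le F(u',u')-F(u,u)+\delta\psi'(\eta)=\delta\Big(\frac{\eta t}2+\psi'(\eta)\Big).
\]
By Theorem~\ref{thm:id},
\[
\Var[H_u(t,0)]\le|u|t+\eta t+2\psi'(\eta).
\]
If $u\le-\eta/2$, the same bound follows from \eqref{eq:bound}. By \eqref{eq:psi}, $\eta t+2\psi'(\eta)\le3t^{2/3}+4$. \qed

\appendix
\section{Auxiliary lemmas}\label{ap}

\subsection{Feynman--Kac approximation}
We condition on finitely many Gaussian coordinates of the noise, as in \cite{QRV22}. Let $(e_k)$ be an orthonormal basis of $L^2([0,t]\times\R)$ consisting of bounded Borel functions. Put $\xi_k=\xi(e_k)$ and $m_k=\int_0^te_k(t-s,X_s)\dd s$. For a deterministic continuous function $g>0$ of at most exponential growth, let
\[
M=\int_0^\infty G(x,y)g(y)\dd y,\qquad M_n=\E[M\mid\xi_1,\dots,\xi_n].
\]

\begin{lemma}\label{le:fk}
Almost surely, $M_n\to M$ and
\[
M_n=\mathbb E_x\Big[g(X_t)\exp\Big(-\mu\ell_t+\sum_{k\le n}\big(\xi_km_k-\tfrac12m_k^2\big)\Big)\Big].
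\]
\end{lemma}

\begin{proof}
The limit follows from the martingale convergence theorem. For the formula, let $\varphi$ be a linear combination of $e_1,\dots,e_n$. Multiply both sides by $\exp(\xi(\varphi)-\frac12\|\varphi\|_{L^2}^2)$ and take $\E$. On the right, a Gaussian integral gives
\[
\mathbb E_x\Big[g(X_t)\exp\Big(-\mu\ell_t+\int_0^t\varphi(t-s,X_s)\dd s\Big)\Big].
\]
On the left, we get the series \eqref{eq:chaos} with $\xi$ replaced by $\varphi$, integrated against $g$. By \eqref{eq:rbm} and the Markov property, this is the expansion of the last display in powers of $\varphi$. The multipliers span a dense subspace of the $L^2$ functions of $\xi_1,\dots,\xi_n$, so the two sides agree.
\end{proof}

\subsection{Proof of Lemma~\ref{le:mom}}
Let $M^*=\int_0^\infty p_t(x-y)g(y)\dd y$. We claim that for every $q\in\R$,
\begin{equation}\label{eq:claim}
\E M^q\le C(M^*)^q,\qquad\text{uniformly in $x$ and $g$.}
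\end{equation}
For $q\ge2$, hypercontractivity \cite[Theorem 5.10]{Jan97} gives $\|G_k\|_q\le(q-1)^{k/2}\|G_k\|_2$. Summing \eqref{eq:term} and using Minkowski's inequality proves \eqref{eq:claim} for $q\ge2$, and hence for all $q\ge0$.

For negative $q$ we use Ehrhard's inequality, following Paouris and Valettas \cite{PV18}. Closely related arguments for partition functions and convex logarithms appear in \cite{LX26,BNU26}. First, by \eqref{eq:kernel}, \eqref{eq:rbm} and Cauchy--Schwarz,
\[
(M^*)^2\le\big(\mathbb E_x[g(X_t)]\big)^2\le\mathbb E_x\big[g(X_t)e^{-\mu\ell_t}\big]\,\mathbb E_x\big[g(X_t)e^{\mu\ell_t}\big]\le C\,M^*\,\E M .
\]
So $M^*\le C\,\E M$. Therefore $N=M_n/\E M$ satisfies $\E N=1$ and $\E N^2\le A$, where $A\ge1$ does not depend on $n$, $x$ or $g$.

By Lemma~\ref{le:fk} and H\"older's inequality, $\log N$ is a convex function of the standard Gaussian vector $(\xi_1,\dots,\xi_n)$. Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehr83} says that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. Applied to sublevel sets, it shows that
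\[
D(s)=\Phi^{-1}\big(\Prob(\log N\le s)\big)
\]
is concave. The Paley--Zygmund and Markov inequalities give
\[
D(-\log2)\le\Phi^{-1}\Big(1-\frac1{4A}\Big)<\Phi^{-1}\Big(1-\frac1{8A}\Big)\le D(\log 8A).
\]
By concavity, $D(s)\le C-|s|/C$ for all $s\le-\log2$, with $C$ depending only on $A$. Thus $\log N$ has a Gaussian lower tail, and $\E N^q\le C$ for each $q<0$. Letting $n\to\infty$ and using Fatou's lemma completes the proof of \eqref{eq:claim}.

Now apply \eqref{eq:claim} conditionally on $W$, with $g(y)=e^{W(y)+f(y)-W(x)-f(x)}$. It suffices to treat $|q|\ge1$, in which case $z\mapsto z^q$ is convex on $(0,\infty)$. The measure $p_t(x-y)\dd y$ on $[0,\infty)$ has mass between $\frac12$ and $1$. So Jensen's inequality gives
\[
\E\,e^{q\cH^f(x)}\le C\int_0^\infty p_t(x-y)\,\E[g(y)^q]\dd y\le C\int_\R p_t(y)\,e^{(q^2/2+|q|K)|y|}\dd y<\infty .
\]
This bound is uniform in $x$ and $f$. \qed

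\end{document}
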